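\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\Cv{C_V}
\def\Cb{C_V^{\text{(b)}}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\Var{\operatorname{Var}}
\def\eps{\epsilon}

\begin{document}

\title{Specific heat jump and its finite-size scaling in a three-dimensional glass model with amorphous boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the specific heat of a nearest-neighbor glass model in $d\ge3$ dimensions, in a limit of many states per site that preserves the self-induced random fields. We prove that the bulk specific heat is discontinuous at a finite temperature $T_K$, with no latent heat. In a cavity of side $R$ with amorphous boundary conditions the \emph{equilibrium} specific heat has a peak, whose cold flank is a step in the variable $R(1/T_K-1/T)$. The bounds are uniform in $R$ and $T$. This establishes for the model the scaling $\alpha=0$, $\nu=1$, which simulations of a supercooled liquid had suggested but could not single out.
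\end{abstract}

\maketitle

The thermodynamic signature of the ideal glass transition in random first-order theory (RFOT) is a jump of the specific heat at the Kauzmann temperature $T_K$ \cite{ktw}. The jump is well understood in mean field \cite{rem}, but two effects threaten it in finite dimension. Localized excitations keep the entropy from vanishing \cite{stillinger}, and the local energy of an amorphous configuration acts as a random field on the overlap \cite{rfim}. Whether a sharp transition survives them is a long-standing question \cite{review}.

A natural probe is a cavity with amorphous boundary conditions (ABCs), whose exterior is frozen in an equilibrium configuration \cite{bb}. M\'artin, Cavagna and Grigera \cite{mcg} found that the specific heat $\Cv$ of a soft-sphere cavity has a peak, and inferred a finite critical temperature by finite-size scaling (FSS). Their data collapsed about equally well with a divergence ($\alpha=0.2$) and with an RFOT jump ($\alpha=0$), in both cases with $\nu=1$. Later simulations found a size-dependent drop of $\Cv$ in a three-dimensional lattice glass \cite{nh}, and a transition temperature decreasing with size in two dimensions \cite{jung}. Analytically, $\nu=1$ has been obtained in the Kac limit \cite{fm}, in $1+\infty$ dimensions \cite{ty}, and in a chain of random energy models \cite{fpr}, which is the closest relative of our model. These limits suppress the fluctuations at issue. The last one has a transition even in $d=1$.

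Here we prove the jump of the bulk specific heat, and the FSS of the cavity specific heat, in a model that keeps those fluctuations. We also take many states per site, but in such a way that random field and surface tension stay of the same order. The part of a cavity that rearranges is then \emph{exactly} the ground state of a $d$-dimensional random-field Ising model. Complete proofs are in the Supplemental Material (SM).

The model lives on a periodic cubic lattice $\T$ of side $L$, a power of 2, with $N=L^d$ sites. Fix $J>0$ and $\beta_0\ge1$, and let $K$ be large. Each site $x$ occupies one of $M=\lceil e^{K^2/2+2dJK}\rceil$ wells. Well $a$ has a Gaussian energy $E_x(a)$ of mean $K$ and unit variance, and a phase-space volume $e^{-(K-\beta_0)E_x(a)}$, so that deep wells are rare and wide. Two wells on neighboring sites \emph{match} with probability $e^{-2JK}$. The pair has weight $w=1$ if they do and $w=e^{-K^2}$ otherwise. All these random variables are independent and quenched, and none depends on $T=1/\beta$. The partition function is
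\begin{equation}
Z=\sum_\sigma e^{-\beta E}\prod_x e^{-(K-\beta_0)h_x}\prod_{\langle xx'\rangle}w_{xx'}(\sigma_x,\sigma_{x'}),\qquad h_x=E_x(\sigma_x),\quad E=\sum_xh_x .
\end{equation}
To impose ABCs we draw an equilibrium configuration and freeze it outside a cube $\Lambda$ of side $R$. As in ref.~\cite{mcg},
$\Cv(R,T)=\overline{[\langle E^2\rangle-\langle E\rangle^2]}/(R^dT^2)$,
where the overline averages over boundary and disorder. The overlap $q(R,T)$ is the mean fraction of cavity sites found in their original well. The mean bulk energy per site is $e(T)$, and $\Cb=de/dT$.

\paragraph{Result.} Let $d\ge3$ and $0<\eta\le1/10$. There is a $J_0(d,\eta)$ such that the following holds for every $J\ge J_0$. The quantities $e$, $\Cv$ and $q$ converge as $K,L\to\infty$ \emph{at arbitrary relative rates}. The limit $e(T)$ is locally Lipschitz, so there is no latent heat. There is a $T_K=1/\beta_K$, with $|\beta_K-\beta_0|\le\eta$, such that wherever the derivative exists
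\begin{equation}
0\le T^2\Cb\le\eta\quad(T<T_K),\qquad 1-\eta\le T^2\Cb\le1\quad(T>T_K).
\label{bulk}
\end{equation}
Moreover, for every $R\ge1$ and $T>0$, with $y=R(\beta_K-\beta)/(2dJ)$,
\begin{align}
0\le T^2\Cv(R,T)\le1-q(R,T)\le\eta &\qquad\text{if } y\le1-\eta,\label{frozen}\\
1-\eta\le T^2\Cv(R,T)\le1-q(R,T)\le1 &\qquad\text{if } y\ge1+\eta.\label{molten}
\end{align}

These bounds hold at fixed $J$ arbitrarily close to $T_K$, so they describe a true singularity. The bulk specific heat drops by at least $(1-2\eta)/T_K^2$ and stays bounded, so $\alpha=0$. In a large cavity, $\Cv$ rises on cooling as $T^{-2}$ and then collapses when $\beta_K-\beta=2dJ(1\pm\eta)/R$. This produces a peak whose cold flank converges to $T_K$, and it fixes $\nu=1$. The same length $\xi\simeq2dJ/(\beta_K-\beta)$ governs the overlap. The alternative $\nu=2/d$ \cite{ktw} is excluded, although energy fluctuations of order $R^{d/2}$ are present. We now outline the argument.

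\paragraph{The energy field.} For a set $S$ of sites, write $h(S)=\sum_{x\in S}h_x$, and let $\partial S$ be the set of bonds with exactly one end in $S$. The mean number of matching configurations of $S$ with energies near $h$ grows as $e^{K[h(S)+J|\partial S|]}$. An energy profile is available only if none of these exponents is negative, as in the nonhierarchical random energy model \cite{bk}. Let $\gamma$ be the law of independent unit Gaussians with mean $\tau=\beta_0-\beta$. We show that the local statistics of $h$ become those of
\begin{equation}
\pi_L=\gamma(\,\cdot\mid P),\qquad P=\{h:\ h(S)+J|\partial S|\ge0\ \text{for all }S\subset\T\}.
\label{P}
\end{equation}
In a cavity, the sites that leave their wells form the set $U^*\subset\Lambda$ that maximizes
\begin{equation}
\Phi(U)=h(U)-J|\partial U|.
\label{Phi}
\end{equation}
This is the mosaic balance \cite{bb}, with a fluctuating local entropy and a free shape.

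The limit still depends on dimension. For $d=1$, the constraints in a segment say that a Gaussian walk never falls more than $2J$ below its running maximum. The corresponding transfer operator is compact and strictly positive, so there is no transition.

\paragraph{The bulk transition.} The fields in Eq.~\ref{P} are neither independent nor symmetric, so the standard proofs of order in the random-field Ising model \cite{order} do not apply. We use instead the convexity of $P$. Following total-variation denoising \cite{rof}, we write $h=g+u$, where $g$ is the part that can be carried away by a flow of capacity $J$ per bond. The field $g$ has zero mean and is a Lipschitz function of $h$. The coarse-graining method of refs.~\cite{ffs} therefore applies to $g$. For $d\ge3$ it shows that $u$ takes \emph{exactly the same value} on most sites.

The height $s$ of this plateau plays the role of the configurational entropy, in units of $K$. It leaves out the localized excitations, and so it can vanish. We show that the energy variance per site is close to one whenever $s>0$, however small $s$ is. We also show that $e-s$ has a small slope at all temperatures. Hence $s$ reaches zero linearly and stays there, which gives Eq.~\ref{bulk}.

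\paragraph{The cavity.} A cube gains about $sR^d$ by melting and pays about $2dJR^{d-1}$. This balance explains the threshold, but it does not give a lower bound on $\Cv$: constraints on large sets could suppress the fluctuations of the total energy, as they do in the bulk below $T_K$. We exclude this with a displacement of $h$ that shifts nearly all cavity energies together while respecting every constraint.

\paragraph{Other shapes.} Let $\mathcal W(\Lambda)$ be the mean energy variance of a cavity under ABCs. Suppose $\Lambda_1,\Lambda_2,\dots\subset\Lambda$ are disjoint and do not interact. Freezing the rest of $\Lambda$ can only lower the mean variance, and it makes them independent. Hence
\begin{equation}
\mathcal W(\Lambda)\ge\sum_i\mathcal W(\Lambda_i).
\label{super}
\end{equation}
A sphere whose circumscribed cube has $y\le1-\eta$ therefore has $T^2\Cv=O(\eta)$. A sphere of radius much larger than $\xi\gg1$ can be almost filled with molten cubes, so it has $T^2\Cv\ge1-\eta-o(1)$. Thus $T_K$, $\alpha$ and $\nu$ are the same for spheres.

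Equation~\ref{super} holds for any lattice model with a finite interaction range $r$. For a homogeneous one, it bounds the specific heat of a cube by $(1+r/R)^d$ times the bulk value computed from fluctuations. Cubic cavities thus cannot overshoot the bulk in the scaling limit. In our model the peak arises from a step multiplied by a decreasing background, whereas ref.~\cite{mcg} attributes it to a maximum of the scaling function.

In summary, we have derived a specific heat jump at finite temperature, and the scaling of the associated cavity anomaly, in a three-dimensional model with self-induced random fields. The model is a constructed one, and our result does not decide the case of soft spheres. We need $J$ large, and we do not determine the crossover for $|y-1|<\eta$ or the penetration length of ref.~\cite{mcg}. At large finite $K$, arbitrarily large systems obey Eqs.~\ref{frozen} and~\ref{molten} up to a small error at any fixed $R$ and $T$, but we prove a sharp singularity only as $K\to\infty$. Within these limits, the RFOT reading of the cavity anomaly survives finite-dimensional fluctuations.

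\begin{thebibliography}{99}
\bibitem{ktw} T. R. Kirkpatrick, D. Thirumalai, and P. G. Wolynes, Phys. Rev. A \textbf{40}, 1045 (1989).
\bibitem{rem} B. Derrida, Phys. Rev. Lett. \textbf{45}, 79 (1980).
\bibitem{stillinger} F. H. Stillinger, J. Chem. Phys. \textbf{88}, 7818 (1988).
\bibitem{rfim} J. D. Stevenson, A. M. Walczak, R. W. Hall, and P. G. Wolynes, J. Chem. Phys. \textbf{129}, 194505 (2008); G. Biroli, C. Cammarota, G. Tarjus, and M. Tarzia, Phys. Rev. B \textbf{98}, 174206 (2018).
\bibitem{review} C. Cammarota, M. Ozawa, and G. Tarjus, arXiv:2209.11049; M. Pica Ciamarra, arXiv:2610.36071.
\bibitem{bb} J.-P. Bouchaud and G. Biroli, J. Chem. Phys. \textbf{121}, 7347 (2004).
\bibitem{mcg} D. A. M\'artin, A. Cavagna, and T. S. Grigera, Phys. Rev. Lett. \textbf{114}, 225901 (2015), arXiv:1407.6322.
\bibitem{nh} Y. Nishikawa and K. Hukushima, arXiv:2003.02872.
\bibitem{jung} G. Jung, M. Ozawa, G. Biroli, and L. Berthier, arXiv:2507.03590.
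\bibitem{fm} S. Franz and A. Montanari, J. Phys. A \textbf{40}, F251 (2007).
\bibitem{ty} Y. Tomita and H. Yoshino, arXiv:2508.21639.
\bibitem{fpr} S. Franz, G. Parisi, and F. Ricci-Tersenghi, arXiv:0711.4780.
\bibitem{bk} E. Bolthausen and N. Kistler, Ann. Appl. Probab. \textbf{16}, 1 (2006).
\bibitem{order} J. Z. Imbrie, Commun. Math. Phys. \textbf{98}, 145 (1985); J. Bricmont and A. Kupiainen, \emph{ibid.} \textbf{116}, 539 (1988); J. Ding and Z. Zhuang, arXiv:2110.04531.
\bibitem{rof} L. I. Rudin, S. Osher, and E. Fatemi, Physica D \textbf{60}, 259 (1992). For the projection formula and the link with Ising ground states, see A. Chambolle, J. Math. Imaging Vis. \textbf{20}, 89 (2004), and Lect. Notes Comput. Sci. \textbf{3757}, 136 (2005).
\bibitem{ffs} J. T. Chalker, J. Phys. C \textbf{16}, 6615 (1983); D. S. Fisher, J. Fr\"ohlich, and T. Spencer, J. Stat. Phys. \textbf{34}, 863 (1984).
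\bibitem{bl} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976); L. A. Caffarelli, Commun. Math. Phys. \textbf{214}, 547 (2000).
\bibitem{iso} B. Bollob\'as and I. Leader, Combinatorica \textbf{11}, 299 (1991); L. H. Loomis and H. Whitney, Bull. Am. Math. Soc. \textbf{55}, 961 (1949).
\bibitem{plant} D. Achlioptas and A. Coja-Oghlan, Proc. FOCS 2008, p.~793; F. Krzakala and L. Zdeborov\'a, Phys. Rev. Lett. \textbf{102}, 238701 (2009).
\bibitem{timar} \'A. Tim\'ar, Proc. Am. Math. Soc. \textbf{141}, 475 (2013).
\bibitem{maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems} (Cambridge University Press, 2012).
\end{thebibliography}

\newpage
\begin{center}\textbf{\Large Supplemental Material}\end{center}

\section{Standard inequalities}

We write $\mu(f)$ for the average of $f$ under a law $\mu$, and $\E$ for the average under $\pi_L$. Lipschitz constants refer to the Euclidean norm. The positive constants $C,c$ depend only on $d$. We use three known facts.

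\paragraph{Convexity.} If $\mu$ is $\gamma$ conditioned on a convex set with nonempty interior, and $f$ is Lipschitz, then \cite{bl}
\begin{equation}
\Var_\mu f\le\mu(|\nabla f|^2),\qquad \ln\mu(e^{f-\mu(f)})\le\tfrac12\operatorname{Lip}(f)^2 .
\label{BL}
\end{equation}

\paragraph{Isoperimetry.} A set $A$ containing at most half the sites of $\T$ has at least $c|A|^{1-1/d}$ boundary bonds. The same holds within a box of aspect ratio at most 2, counting only bonds inside the box. If $A\subset\T$ contains no complete lattice line, the Loomis--Whitney inequality gives $|\partial A|\ge2d|A|^{1-1/d}$ \cite{iso}. Treating $|A|<L$ and $|A|\ge L$ separately, we get for $L$ large compared with $R$
\begin{equation}
|\partial A|\ge2d\min(|A|,R^d)^{1-1/d}\qquad(|A|\le N/2).
\label{iso}
\end{equation}

\paragraph{Entropy.} The relative entropy satisfies $\mu(f)\le H(\mu|\mu')+\ln\mu'(e^f)$. In particular, if $H$ stays bounded, events of vanishing $\mu'$-probability have vanishing $\mu$-probability. If $\mu'$ is a product measure, $H$ is superadditive over disjoint groups of variables.

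\section{The limit of many wells}

In this section $J$ and $\tau$ are arbitrary and fixed.

\paragraph{A finite region.} Fix a set $U$ and a set of bonds $F\subset\partial U$. Keep the bonds inside $U$ and those of $F$, whose outer ends are held in prescribed wells. Define
\[
a(S)=h(S)+J|\partial S|-2J|\partial S\cap F|,\qquad P_{U,F}=\{h\in\mathbb R^U:\ a(S)\ge0\ \text{for all }S\subset U\},
\]
and $P_U=P_{U,\partial U}$. The partition function with a factor $f(h)$ inserted, divided by the mean partition function, is
\begin{equation}
\hat Z_{U,F}[f]=M^{-|U|}\sum_\sigma f(h)\prod_{x\in U}e^{K^2/2-Kh_x+\tau h_x-\tau^2/2}\prod_{\text{bonds}}\frac{w}{\overline w}.
\label{Zhat}
\end{equation}
Its mean is $\gamma(f)$. We claim that for $f\in L^1(\gamma)$,
\begin{equation}
\hat Z_{U,F}[f]\to\gamma(f1_{P_{U,F}})\quad\text{in probability as }K\to\infty .
\label{lln}
\end{equation}

Configurations with a mismatched bond have vanishing mean weight, since $\overline w\sim e^{-2JK}\gg e^{-K^2}$. Let $n_S$ be the number of kept bonds that involve no site of $U\setminus S$. Then $2n_S=2d|S|-|\partial S|+2|\partial S\cap F|$. With $\gamma_0$ the standard Gaussian law, the mean number of matching configurations of $S$ with $a(S)<-\zeta<0$ is
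\begin{equation}
M^{|S|}e^{-2JKn_S}\int_{a(S)<-\zeta}e^{Kh(S)-|S|K^2/2}\,d\gamma_0\le[1+o(1)]\,e^{-K\zeta}.
\label{first}
\end{equation}
With probability tending to one there are none.

Next let $f$ be bounded and supported on a compact set where $a(S)\ge\zeta$ for all nonempty $S$. In the second moment of Eq.~\ref{Zhat}, configurations that differ everywhere are independent. Pairs that agree exactly on $S\ne\emptyset$ contribute at most a constant times
\[
M^{-|S|}e^{2JKn_S}\sup e^{|S|K^2/2-Kh(S)}\le e^{-K\zeta}.
\]
Chebyshev's inequality gives Eq.~\ref{lln} for such $f$, with a failure probability exponentially small in $K$. For general $f$, the part covered by neither estimate has a mean absolute value that vanishes as $\zeta\to0$ and the truncation is removed. This proves the claim. It also holds with $M-1$ wells in place of $M$.

\paragraph{Free energy.} Tile $\T$ with boxes $B$ of side $\ell=2^j<L$. Put $P^+=P_{B,\emptyset}$, $P^-=P_B$ and $p^\pm_\ell=\ell^{-d}\ln\gamma(P^\pm)$. If $h\in P$, then $h\in P^+$ in every box. If $h\in P^-$ in every box, adding the constraints for the sets $S\cap B$ gives $h\in P$. Thus
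\[
p_\ell^-\le N^{-1}\ln\gamma(P)\le p_\ell^+ .
\]
The set $P^-$ is a translate of $P^+$ by a vector of squared length $O(\ell^{d-1})$. H\"older's inequality therefore gives $p^+_\ell\le(1-\ell^{-1/2})p^-_\ell+O(\ell^{-1/2})$. Since $P^+$ contains the positive orthant, $p_\ell^+$ is bounded. The three quantities above thus have a common finite limit $p$.

Now build $\hat Z=Z/\overline Z$ by adding the boxes one at a time, each with its bonds $F$ to the boxes already present. Each addition multiplies $\hat Z$ by a Gibbs average of $\hat Z_{B,F}[1]$ over the earlier boxes. That Gibbs measure is independent of the new random variables. By Jensen's inequality, $\overline{\ln\hat Z}$ increases by at least $\overline{\ln\hat Z_{B,F}[1]}$.

By the Chebyshev estimate, $\hat Z_{B,F}[1]$ exceeds any given number below $\gamma(P^-)$, except with exponentially small probability. Keeping one configuration shows that the negative part of its logarithm is $O(K^2)$ in $L^2$ norm, so the exceptions are negligible. Letting $\ell\to\infty$ last, we obtain
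\begin{equation}
\liminf_{K,L\to\infty}N^{-1}\overline{\ln\hat Z}\ge p .
\label{free}
\end{equation}

\paragraph{Planting.} Let $\Q$ be the joint law of the disorder and an equilibrium configuration $\sigma$, and let $\Q^*=\hat Z\Q$ be the planted law \cite{plant}. Relabel the wells cyclically so that $\sigma$ occupies well 1 everywhere. Under $\Q^*$ all variables are then independent. The field $h$ has law $\gamma$, each bond of $\sigma$ matches with probability tending to one, and the other variables have their original laws.

Since $H(\Q|\Q^*)=-\overline{\ln\hat Z}$, Eq.~\ref{free}, superadditivity and translation invariance bound the relative entropy in one box by $-\ell^dp+o(1)$. Hence \emph{a local event with vanishing planted probability has vanishing true probability}. In particular, $\sigma$ matches throughout $B$ with probability tending to one. Equation~\ref{first} then excludes $a(S)<-\zeta$, and the entropy bound makes the layer $-\zeta\le a(S)<0$ negligible as $\zeta\to0$. The law $\mu$ of $h$ in $B$ thus satisfies
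\begin{equation}
\mu(P^+)\to1,\qquad\limsup H(\mu|\gamma)\le-\ell^dp .
\label{two}
\end{equation}
The marginal of $\pi_L$ satisfies Eq.~\ref{two} as well, because $H(\pi_L|\gamma)=-\ln\gamma(P)$.

\paragraph{The local law.} Let $\Psi$ be a function of $h$ in $B$ with $|\Psi|\le\text{const}+|h|^2/4$. Apply the entropy inequality to $\Psi$ minus a large constant times the indicator of $h\notin P^+$. Taking the upper limit and then sending the constant to infinity gives
\[
\limsup\mu(\Psi)\le\ell^d(p^+_\ell-p)+\ln\gamma(e^\Psi\mid P^+).
\]
Let $f$ be bounded, local and Lipschitz, and take for $\Psi$ the sum of its translates in $B$, multiplied by $\pm\theta$. By Eq.~\ref{BL}, every limit point of $\mu(f)$ lies within $O(\theta)+O(p_\ell^+-p)/\theta$ of the average of these translates under $\gamma(\cdot\mid P^+)$. Let $\ell\to\infty$ and then $\theta\to0$. It follows that $h$ has a unique local limit as $K,L\to\infty$, which is also the limit of $\pi_L$.

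Taking $\Psi=\frac14\sum_{x\in B}h_x^21_{|h_x|>t}$, with $t\to\infty$ and then $\ell\to\infty$, shows that $h_x^2$ is uniformly integrable in this limit. In particular $e=\lim_L\E h_x$.

\paragraph{The cavity.} Work under $\Q^*$ at given $h$. The configurations that differ from $\sigma$ exactly on $U\subset\Lambda$ use only unplanted variables on $U$ and on the $d|U|+|\partial U|/2$ bonds touching it. By Eq.~\ref{lln}, their total weight relative to $\sigma$ is asymptotically
\[
e^{K\Phi(U)}\,\gamma(P_U)\,e^{-\tau h(U)+\tau^2|U|/2}.
\]
The maximizer $U^*$ is almost surely unique, and it dominates. By Eq.~\ref{lln} again, the moments of the new energies on $U^*$ converge to those of $\gamma(\cdot\mid P_{U^*})$.

These statements are local, so they also hold under $\Q$. Let $v(U)$ be the variance of $h(U)$ under $\gamma(\cdot\mid P_U)$. The cavity variance is bounded by a conditional mean of $h(\Lambda)^2$, so it is uniformly integrable. Also, $U^*$ is locally constant off finitely many hyperplanes, which carry no mass in the limit by Eq.~\ref{two}. Therefore
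\begin{equation}
T^2\Cv(R,T)=\lim_{L\to\infty}R^{-d}\,\E v(U^*),\qquad 1-q(R,T)=\lim_{L\to\infty}R^{-d}\,\E|U^*| .
\label{reduced}
\end{equation}
Equation~\ref{BL} gives $v(U)\le|U|$, so $T^2\Cv\le1-q$.

We shall need one more property. For $F=\partial U$ we have $a(S)=\Phi(U)-\Phi(U\setminus S)$. Since $\Phi$ is supermodular, $h|_U\in P_U$ implies, for every $W$,
\[
\Phi(W)\le\Phi(W\cup U)+\Phi(W\cap U)-\Phi(U)\le\Phi(W\cup U).
\]
Now $h\in P$ means that $\T$ maximizes $\Phi$ over all sets. Given $h|_U\in P_U$, both $h\in P$ and $U^*=U$ can thus be decided by comparing supersets of $U$, and such comparisons involve only $h|_{U^c}$. Hence \emph{under $\pi_L$, given $U^*=U$ and $h|_{U^c}$, the law of $h|_U$ is $\gamma(\cdot\mid P_U)$}.

From here on we work with $\pi_L$, which is defined for all real $\tau$.

\section{The plateau}

\paragraph{Flow decomposition.} Consider the convex set of fields of the form $J\sum_{x'\sim x}z_{xx'}$, with $z_{xx'}=-z_{x'x}\in[-1,1]$. Let $g$ be the point of this set closest to $h$, let $z$ be a flow representing it, and put $u=h-g$ \cite{rof}. Both $g$ and $u$ are 1-Lipschitz functions of $h$, and adding a constant to $h$ leaves $g$ unchanged. Since $g(\T)=0$, translation invariance gives $\E g_x=0$.

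The projection $g$ maximizes the scalar product with $u$ over the set. Hence $z_{xx'}=1$ whenever $u_x>u_{x'}$. Define
\begin{equation}
D(S)=J|\partial S|-g(S)=J\sum_{x\in S,\ x'\notin S,\ x'\sim x}(1-z_{xx'}),\qquad\text{so that}\quad\Phi(S)=u(S)-D(S).
\label{D}
\end{equation}
The function $D$ is nonnegative, submodular, and additive over connected components. It vanishes on the sets $\{u>t\}$ and $\{u\ge t\}$. Also $h(S)+J|\partial S|=u(S)+D(S^c)$. Choosing $S=\{u<0\}$ shows that $u\ge0$ when $h\in P$.

\paragraph{Droplets.} Call $A$ a droplet if $0<|A|\le N/2$ and both $A$ and $A^c$ are connected. Put
\[
b_x=\max_{\text{droplets }A\ni x}\frac{|g(A)|}{J|\partial A|}.
\]
We show that for $d\ge3$, uniformly in $\tau$ and $L$,
\begin{equation}
\E b_x\le C/J,\qquad\operatorname{Lip}(b_x)\le C/J .
\label{b}
\end{equation}
The second bound follows from $|A|^{1/2}\le C|\partial A|$. For the first we adapt the argument of refs.~\cite{ffs} to the torus. The idea of applying it to a nonlinear function of the fields is due to Ding and Zhuang \cite{order}.

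Let $A\ni x$ be a droplet with $|\partial A|\le n$. We first find a path from $x$, of length at most $Cn$, that touches every bond of $\partial A$. Group these bonds into clusters, linking two bonds when they share a plaquette. Each cluster meets every plaquette an even number of times (compare ref.~\cite{timar}). A cluster with fewer than $L^{d-1}$ bonds also misses a straight loop in each direction. It then meets every cycle evenly, so it is a cut. Since $A$ and $A^c$ are connected, it is all of $\partial A$. In that case the path exists, because $x$ is within $C|A|^{1/d}\le Cn$ of $\partial A$. Otherwise there are at most $n/L^{d-1}$ clusters, and joining them takes at most $dL\cdot n/L^{d-1}\le dn$ further steps.

For $\ell=1,2,4,\dots,L$, let $A_\ell$ be the union of the boxes of side $\ell$ that are more than half filled by $A$. Thus $A_1=A$ and $A_L=\emptyset$. Isoperimetry in each box gives $|A\triangle A_\ell|\le C\ell n$. A pair of adjacent boxes, exactly one of which is in $A_\ell$, contains at least $c\ell^{d-1}$ bonds of $\partial A$. So there are at most $k=\lfloor Cn\ell^{1-d}\rfloor$ such pairs, and they determine $A_\ell$ up to complement.

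If $k=0$, then $A_\ell$ is empty. Otherwise list the pairs in the order in which the path visits them. In units of $\ell$, the successive displacements have total length at most $C(n/\ell+k)\le Ck\ell^{d-2}$. Counting such lists of at most $dk$ integers leaves at most $\exp(Ck\ln2\ell)$ possibilities for $A_\ell$.

Each increment $g(A_\ell)-g(A_{2\ell})$ has mean zero and Lipschitz constant at most $C(\ell n)^{1/2}$. Let $X_n$ be the maximum of $|g(A)|$ over these droplets. Equation~\ref{BL} and the usual bound on a maximum of sub-Gaussian variables give
\[
\E X_n\le C\sum_{\ell=2^j}\left(\ell n\cdot n\ell^{1-d}\ln2\ell\right)^{1/2}=Cn\sum_{\ell=2^j}\ell^{1-d/2}(\ln2\ell)^{1/2}\le Cn .
\]
The sum converges because $d\ge3$. Finally, $\operatorname{Lip}(X_n)\le Cn^{d/(2d-2)}\le Cn^{3/4}$, so $X_n/n$ has standard deviation at most $Cn^{-1/4}$. This is summable over $n=2^i$. Since $Jb_x\le2\max_iX_{2^i}/2^i$, Eq.~\ref{b} follows.

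\paragraph{Sites with $b_x<1$ share one value of $u$.} Suppose $u_x>u_{x'}$. Let $S$ be the component of $\{u\ge u_x\}$ containing $x$, and $A$ the component of $S^c$ containing $x'$. Both $A$ and $A^c$ are connected, and $z=1$ on every bond entering $A$. Hence $|g(A)|=|g(A^c)|=J|\partial A|$. One of these two sets is a droplet, so $b_x\ge1$ or $b_{x'}\ge1$.

To extract the common value, sort the $u_x$ and let $m$ be the mean of the middle half. Sorting is 1-Lipschitz, so $\operatorname{Lip}(m)^2\le2/N$ and $\Var m\le2/N$. Put $s_L(\tau)=\E m\ge0$.

\paragraph{Choice of constants.} Fix $\eps\le1/4$, small enough in terms of $\eta$ and $d$ for the inequalities below, and put $\delta=\sqrt{2\eps}$. Call $x$ \emph{regular} if $b_x\le\eps$. Let $\Lambda$ be the cavity, or $\Lambda=\T$ when we treat the bulk, and define
\[
\omega_x=\frac{b_x}{\eps}+\frac1{\eps^2}\left[\frac{b(\Lambda)}{|\Lambda|}+\frac{b(\T)}{N}\right].
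\]
By Eq.~\ref{b} we can choose $J_0$ so that $\E\omega_x\le\eps/2$ and $\operatorname{Lip}(\omega_x)\le\eps/2$ for all $J\ge J_0$, $\tau$, $R$ and $L$. The event $\omega_x<1$ then has probability at least $1-\eps/2$. On it, $x$ is regular, the fraction of irregular sites is below $\eps$ in both $\Lambda$ and $\T$, and $u=m$ at every regular site.

When $s_L$ tends to a positive limit we also use
\begin{equation}
V_x=\left(1-\omega_x-\frac{|m-s_L|}{\eps s_L}\right)_+ .
\label{V}
\end{equation}
For large $L$ we have $\E V_x\ge1-\eps$ and $\operatorname{Lip}(V_x)\le\eps$. If $V_x>0$, then $\omega_x<1$ and $m>(1-\eps)s_L$.

\section{A lower bound on energy fluctuations}

Let $\mu$ be $\gamma$ conditioned on a polyhedron in $\mathbb R^U$ defined by lower bounds on the sums $h(S)$. Let $V_x$, $x\in U$, be $\eps$-Lipschitz functions with values in $[0,1]$. Suppose there is a $\kappa>0$ such that, wherever $V_x>0$, every constraint with $S\ni x$ holds with margin $\kappa$. Then
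\begin{equation}
\Var_\mu h(U)\ge\sum_x\mu(V_x)-\eps^2|U|,\qquad\sum_x\mu[(h_x-\tau)V_x]=\sum_x\mu(\partial_xV_x).
\label{var}
\end{equation}

Indeed, for small $\theta$ of either sign, $h\mapsto h+\theta V$ is a bi-Lipschitz map of the polyhedron into itself. Restrict the integral $\mu(e^{\theta h(U)})$ to its image, change variables, and apply Jensen's inequality:
\[
\ln\mu(e^{\theta h(U)})\ge\mu\left[\theta h(U)+\theta^2V(U)-\theta(h-\tau)\cdot V-\tfrac12\theta^2|V|^2+\ln\det(1+\theta\nabla V)\right].
\]
Both sides vanish at $\theta=0$. The linear terms must agree, which is the identity in Eq.~\ref{var}. The quadratic terms give
\[
\Var_\mu h(U)\ge\mu\left[2V(U)-|V|^2-\operatorname{tr}(\nabla V\,\nabla V)\right].
\]
The inequality follows from $2V_x-V_x^2\ge V_x$ and $\operatorname{tr}(\nabla V\,\nabla V)\le\sum_x|\nabla V_x|^2$.

\section{The bulk transition}

Let $e_L(\tau)=\E h_x=\E u_x$ and $\bar h=h(\T)/N$. The $\tau$-derivative of an average is its covariance with $h(\T)$. In particular $e_L'=\Var h(\T)/N\in[0,1]$. So $e$ is 1-Lipschitz in $\tau$, and $T^2\Cb=de/d\tau$.

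\paragraph{Energy off the plateau.} Adding a constant to $h$ adds it to $m$. Hence $\sum_x\partial_xm=1$, and
\[
N|\nabla(m-\bar h)|^2=N|\nabla m|^2-1\le1 .
\]
Near a point where $\omega_x<1$, a fixed set of at least $(1-\eps)N$ sites has $b<1$, and therefore $u=m$. Since $u$ is 1-Lipschitz, $(1-\eps)N|\nabla m|^2\le1$ there. Equation~\ref{BL} now gives $N\Var(m-\bar h)\le\eps/(1-\eps)+\eps/2\le\delta^2$.

In addition, $u_x-m$ has variance at most 4 and is nonzero with probability at most $\eps/2$. The Cauchy--Schwarz inequality, applied in each case, gives
\begin{equation}
|e_L'-s_L'|\le\delta,\qquad|e_L-s_L|\le2\delta .
\label{es}
\end{equation}
We can thus pass to a subsequence of $L$ along which $s_L\to s$ locally uniformly. This does not affect the limits $e$, $\Cv$ and $q$. The function $e-s$ is $\delta$-Lipschitz.

\paragraph{The liquid.} Suppose $s(\tau)>0$, and take $V$ from Eq.~\ref{V}. If $V_x>0$ and $S\ni x$, then
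\[
h(S)+J|\partial S|\ge u(S)\ge u_x=m>(1-\eps)s_L .
\]
So Eq.~\ref{var} applies to $\pi_L$. Its first part gives $e_L'\ge1-2\eps$ for large $L$. Its second part and translation invariance give
\[
(e_L-\tau)\E V_x=\E\partial_xV_x-\operatorname{Cov}(h_x,V_x),
\]
so $|e_L-\tau|\le3\eps$. Since $e_L\ge0$, the case $s>0$ requires $\tau\ge-3\eps$.

\paragraph{The jump.} The set $P$ is increasing, so $e_L\ge\tau$ by Harris's inequality. Equation~\ref{es} then gives $s>0$ for $\tau>2\delta$. On any interval where $s>0$, Fatou's lemma shows that the slope of $e$ lies in $[1-2\eps,1]$. There the slope of $s$ lies in $[1-2\delta,1+\delta]$. Once positive, $s$ therefore stays positive. So there is a $\tau_K\in[-3\eps,2\delta]$ with
\begin{equation}
s=0\quad(\tau\le\tau_K),\qquad1-2\delta\le\frac{s}{\tau-\tau_K}\le1+\delta\quad(\tau>\tau_K).
\label{s}
\end{equation}
Below $\tau_K$, the slope of $e=e-s$ is at most $\delta$. This proves Eq.~\ref{bulk}, with $\beta_K=\beta_0-\tau_K$. The point $\tau_K$ is determined by $e$, so it does not depend on the subsequence.

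\section{Finite cavities}

Fix $R$, take $L$ large, and put $m_R=2dJ/R$, so that $y=(\tau-\tau_K)/m_R$.

\paragraph{Surface cost.} Suppose at least $3N/4$ sites are regular. Let $X$ be a connected set that contains a regular site and whose regular sites all lie in $\Lambda$. Then
\begin{equation}
\min\{D(X),D(X^c)\}\ge(1-\eps)\,2dJ\,|X\cap\Lambda|^{1-1/d}\ge(1-\eps)\,m_R|X\cap\Lambda| .
\label{surf}
\end{equation}
To see this, note that the boundaries of the components $A$ of $X^c$ partition $\partial X$, and each $A^c$ is connected. Each component contributes $J|\partial A|\pm g(A)\ge0$ to $D(X)$ or $D(X^c)$. The contribution is at least $(1-\eps)J|\partial A|$ if $A$ or $A^c$ is a droplet containing a regular site.

If some $|A|>N/2$, then $A^c\supset X$ is such a droplet, and Eq.~\ref{iso} gives the claim. Otherwise all the components are droplets, and those containing regular sites have total volume at least $3N/4-R^d\ge R^d$. The claim follows by summing Eq.~\ref{iso}, whose right-hand side is subadditive in the volume.

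\paragraph{Small cavities.} Suppose $\omega_x<1$ and $x\in U^*$. Let $O=\{u>m\}$, which has no regular sites and satisfies $D(O)=0$. Let $X$ be the component of $U^*\cup O$ containing $x$, and put $Y=X\setminus O$. Then $x\in Y\subset U^*$. By submodularity and additivity,
\[
D(U^*)-D(U^*\setminus Y)\ge D(U^*\cup O)-D\big((U^*\cup O)\setminus Y\big)=D(X)-D(X\cap O)=D(X),
\]
since $X\cap O$ is a union of components of $O$. Optimality of $U^*$ and Eq.~\ref{surf} now give
\[
0\le\Phi(U^*)-\Phi(U^*\setminus Y)\le[m-(1-\eps)m_R]\,|Y| .
\]
So $m\ge(1-\eps)m_R$.

If $y\le1-\eta$, Eq.~\ref{s} gives $s<(1-\eps)m_R$, and $m\to s$ in probability. Each site then lies in $U^*$ with probability at most $\eps/2+o(1)$. With Eq.~\ref{reduced}, this proves Eq.~\ref{frozen}.

\paragraph{Large cavities.} Let $y\ge1+\eta$. By Eq.~\ref{s}, for large $L$ the condition $V_x>0$ implies $m\ge(1+\eta/2)m_R$. Let $Q_k$ be the cube of side $2k+1$ centered at $x$, and let $r$ be the largest $k$ with $Q_k\subset\Lambda$. Call $x$ \emph{interior} if $r+1\ge\eta R/(4d)$. At least a fraction $1-\eta/2$ of the cavity is interior.

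We claim that \emph{an interior site $x$ with $V_x>0$ belongs to every $W\subset\Lambda$ with $\Phi(W)\ge\Phi(U^*)-\eps J$}. Fix such $x$ and $W$. Put $I=\{u\ge m\}$, which contains all regular sites, and $G=(\Lambda\cap I)\setminus W$. We show that $G$ is small, and that it would have to be large if it contained $x$.

\paragraph{Upper bound on $G$.} Write $|G|=\varphi R^d$. Comparing $W$ with $W\cup(\Lambda\cap I)$ and using submodularity,
\[
\eps J\ge m|G|+D(W\cap I)-D(\Lambda\cap I).
\]
Since $D(I)=0$ and $\Lambda$ is a droplet containing a regular site,
\[
D(\Lambda\cap I)\le D(\Lambda)\le(1+\eps)m_RR^d .
\]
The set $W\cap I$ has at least $(1-\eps-\varphi)R^d$ regular sites. Applying Eq.~\ref{surf} to the components that contain them gives $D(W\cap I)\ge(1-\eps)(1-\eps-\varphi)m_RR^d$. Together these imply $(m-m_R)\varphi\le4\eps m_R$, so
\begin{equation}
\varphi\le8\eps/\eta .
\label{small}
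\end{equation}

\paragraph{Lower bound on $G$.} This is a version of the density estimate for minimal surfaces \cite{maggi}. Suppose $x\notin W$, so that $x\in G$. For $k\le r$, let $G_k$ be the component of $G\cap Q_k$ containing $x$, and put $n_k=|G_k|$. Take $k<r$ and put $\Delta=n_{k+1}-n_k$.

Orient the bonds of $\partial G_k$ outward. Each ends in $W$, in $G_{k+1}\setminus Q_k$, or in $I^c\setminus W$. There are at most $\Delta$ bonds of the second kind, because a site outside $Q_k$ has at most one neighbor in it. Bonds of the third kind have $z=1$. Let $\Sigma$ be the sum of $J(1+z)$ over bonds of the first kind. Equation~\ref{D} and $u\ge0$ give
\[
\eps J\ge\Phi(W\cup G_k)-\Phi(W)\ge\Sigma-2J\Delta .
\]

Let $X$ be the component of $G_k\cup I^c$ containing $x$. Then $D(X^c)$ is the sum of $J(1+z)$ over the bonds leaving $X$, all of which end in $I$. Those starting in $I^c$ have $z=-1$. The others are of the first two kinds. Hence, by Eq.~\ref{surf},
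\[
\Sigma+2J\Delta\ge D(X^c)\ge(1-\eps)\,2dJ\,n_k^{1-1/d}.
\]
The last two displays give $\Delta\ge n_k^{1-1/d}$, since $2d(1-\eps)-\eps\ge4$. By concavity, $n_{k+1}^{1/d}\ge n_k^{1/d}+2^{1/d}-1$. Starting from $n_0=1$, we obtain $|G|\ge n_r\ge c(\eta R)^d$. For $\eps<c\eta^{d+1}/8$ this contradicts Eq.~\ref{small}, and the claim is proved.

\paragraph{The specific heat.} Use Eq.~\ref{V} at interior sites and set $V_x=0$ elsewhere. By the claim, $V_x>0$ implies $x\in U^*$. It also implies
\[
\Phi(U^*)-\Phi(U^*\setminus S)>\eps J\qquad\text{whenever }x\in S\subset U^* .
\]
These differences are the constraints that define $P_{U^*}$. We may therefore apply Eq.~\ref{var} conditionally on $U^*$ and on the energies outside $U^*$. Averaging gives
\[
R^{-d}\,\E v(U^*)\ge(1-\eta/2)(1-\eps)-\eps^2\ge1-\eta .
\]
With Eq.~\ref{reduced}, this proves Eq.~\ref{molten}.

\end{document}
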